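\documentclass[oneside,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\tr}{\operatorname{tr}}

\title{Homotopy propositions in cubical models of type theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct homotopy propositions in cubical sets by an explicit formula in which grids take the place of fillers. We deduce that in the model of Cohen, Coquand, Huber, and M\"ortberg, formed in ZFC, one countable cubical set has a proper class of homotopy subobjects. Hence this model does not present a Grothendieck $\infty$-topos, and it refutes propositional resizing. The same formula shows that it satisfies countable choice. As a further application, we prove in intuitionistic set theory that the law of excluded middle holds as soon as a cubical model with decidable cofibrations satisfies resizing, or is Quillen equivalent to the constructive model structure on simplicial sets. This gives a negative answer to the question of Cavallo and Sattler whether their model is constructively equivalent to simplicial sets.
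\end{abstract}

\maketitle

\section{Introduction}\label{Introduction}

Cubical sets are the setting of most constructive interpretations of homotopy type theory. The standard one is the model of Cohen, Coquand, Huber, and M\"ortberg \cite{CCHM}, which we call the \emph{CCHM model}, and whose type theory underlies the proof assistant Cubical Agda. A model of this kind is built from a category of cubes and a class of subobjects of cubes on which partial fillers may be prescribed. This class determines the cofibrations. The CCHM model uses the De Morgan cubes and the \emph{face lattice}, that is, the unions of faces. Each such model comes with a Quillen model structure, hence with an $\infty$-category, and a central problem is to compare this $\infty$-category with those of classical homotopy theory.

Shulman \cite{Sh1} showed that every Grothendieck $\infty$-topos interprets homotopy type theory. His interpretation includes Voevodsky's \emph{propositional resizing} axiom, which says that a proposition in a large universe is equivalent to one in a small universe. Buchholtz and Sattler found that most cubical models, including those on De Morgan cubes, do not present the $\infty$-topos of spaces; see \cite{Sa2} and \cite[Section 1]{CS1}. Later, Awodey, Cavallo, Coquand, Riehl, and Sattler \cite{ACCRS} and Cavallo and Sattler \cite{CS1} gave cubical models that do present spaces. Their comparisons use classical logic, under which every monomorphism is a cofibration in these two models.

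Two questions remain. First, does the CCHM model present any Grothendieck $\infty$-topos, and does it at least satisfy resizing? Adding resizing to cubical type theory is among the problems listed at the end of \cite{CCHM}. Second, are the models of \cite{ACCRS,CS1} constructively equivalent to Henry's constructive model structure on simplicial sets \cite{He}? Cavallo and Sattler ask this for their model in \cite[Section 1.1]{CS1}; see also \cite{Sh2}. We answer both questions in the negative.

The obstacle is that the cubical sets in which one can compute are not fibrant, while fibrant replacements and truncations are the output of inductive constructions. Kishimoto and Tong \cite{KT} overcame the same obstacle for homotopy groups. They use finite \emph{grids} of cubes, which compose by concatenation without any Kan condition. For a quasisymmetric cubical set, they build a fibrant replacement out of grids, and read a sphere in this replacement back as a grid in the original cubical set.

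In this paper, we use their one-dimensional grids to study \emph{propositions}, that is, fibrations which are homotopy monomorphisms. From a cubical map $A\to\Gamma$ we build an explicit proposition $\cP\cG A\to\Gamma$ out of grids. We then single out the \emph{thick} cubical sets, which cofibrations cannot cut into pieces, and show that a map from a connected thick cubical set into $\cP\cG A$ can be read back as a map into $A$ together with a grid. This turns questions about propositions into questions about maps of graphs.

We call the cofibrations \emph{equational} if the prescribed subobjects of cubes are unions of solution sets of equations. The face lattice is equational, and it remains so when diagonals are added. The first two theorems are proved in ZFC.

\begin{theorem}
\label{main 1}
Consider De Morgan, Kleene or Dedekind cubical sets with equational cofibrations. There are a countable cubical set $\Gamma$ and propositions $P_\kappa\to\Gamma$, one for each cardinal $\kappa$, with the following properties.
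\begin{enumerate}
\item There is a map $P_\kappa\to P_\lambda$ over $\Gamma$ if and only if $\kappa\le\lambda$.
\item If a cubical set $Q$ over $\Gamma$ admits maps $P_\kappa\to Q\to P_\kappa$ over $\Gamma$, then $Q$ has at least $\kappa$ cubes of dimension five.
\end{enumerate}
\end{theorem}

This settles the first question.

\begin{theorem}
\label{main 2}
The following hold for the CCHM model, and for every cubical model on the De Morgan, Kleene or Dedekind cubes with equational cofibrations.
\begin{enumerate}
\item Its $\infty$-category is not presentable. In particular, it is not a Grothendieck $\infty$-topos, and no zigzag of Quillen equivalences joins the model structure to a combinatorial one.
\item For any Grothendieck universes $U\in V$, it satisfies the negation of propositional resizing from $V$ to $U$.
\end{enumerate}
\end{theorem}

Cavallo and Sattler \cite{CS2} showed that, for the face lattice, the trivial cofibrations are not generated by a set. By (1), no change of presentation removes this defect. Uemura \cite{Ue} obtained a failure of resizing for an impredicative universe in cubical assemblies. In a lecture, Swan \cite{Sw} showed that countable choice, the existence of covers by sets, and a form of the fullness axiom, which follows from resizing, cannot be verified constructively in cubical sets. His obstruction is the limited principle of omniscience (LPO), which says that a binary sequence either contains a $1$ or does not. Both of these results need a nonclassical base, whereas (2) concerns ordinary cubical sets in ZFC.

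Countable choice behaves differently. Our formula computes the propositional truncation $\|{-}\|$ of the CCHM model, and shows that LPO is the only obstruction.

\begin{theorem}
\label{main 3}
If LPO holds in the metatheory, then the CCHM model satisfies countable choice: for every sequence of types $B_i$, there is a term of type
\[
\prod_{i:\mathbb{N}}\|B_i\|\to\Bigl\|\prod_{i:\mathbb{N}}B_i\Bigr\|.
\]
\end{theorem}

For the second question, we work in intuitionistic set theory IZF. All the cubical models that we consider have decidable cofibrations, and they include those of \cite{CCHM,ABCHFL,ACCRS,CS1}. A model category \emph{has enough sets} if every object is covered by a $0$-truncated one; see Definition \ref{enough sets}.

\begin{theorem}
\label{main 4}
In IZF, each of the following statements about a cubical model implies the law of excluded middle.
\begin{enumerate}
\item Its model structure is joined by a zigzag of Quillen equivalences to the constructive Kan--Quillen model structure on simplicial sets.
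\item Its model structure has enough sets.
\item It satisfies propositional resizing from $V$ to $U$ for some Grothendieck universes $U\in V$.
\end{enumerate}
\end{theorem}

Thus classical logic cannot be removed from the comparison theorems of \cite{ACCRS,CS1}. Parts (2) and (3) raise Swan's obstruction from LPO to full excluded middle, which by Theorem \ref{main 3} cannot be done for countable choice. Our results do not apply to the model announced by Sattler \cite{Sa3}, which has a different form, or to the classical model structures in which all monomorphisms are cofibrations, such as the one in \cite{SW}. Nor do they exclude a syntactic treatment of resizing that is justified by some other model.

Three further ideas have precedents. The functor $\cP$ refines the codiscrete propositions used in \cite{Ue}. Recovering elements of a type from elements of its truncation is the technique of \cite{Sw}. The counting argument was suggested by the fact that the exact completion of a presheaf topos rarely has a subobject classifier \cite{Me}.

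Section \ref{Preliminaries} fixes the cubical models and collects what we need about grids. Section \ref{Propositions from grids} constructs the functors $\cG$ and $\cP$, introduces thick cubical sets, and proves Theorem \ref{main 3}. Section \ref{Equational cofibrations} contains the proofs of Theorems \ref{main 1} and \ref{main 2}, and Section \ref{Decidable cofibrations} contains that of Theorem \ref{main 4}.

\section{Preliminaries}\label{Preliminaries}

In this section, we define cofibrations, fibrations and propositions, state the facts about cubical models that we use, and discuss grids. We argue in IZF, except in Section \ref{Equational cofibrations}, where we use ZFC. A \emph{Grothendieck universe} is a transitive set that contains $\mathbb{N}$ and is closed under pairs, power sets, and unions of families indexed by its elements.

\subsection{Cubical sets and cofibrations}

Fix one of the following varieties: bipointed sets, bounded join-semilattices, bounded distributive lattices, Kleene algebras, or De Morgan algebras. The \emph{cube category} $\Box$ has objects $\Box^n$ for $n\ge0$. A morphism $\Box^m\to\Box^n$ is an $n$-tuple of elements of the free algebra on $m$ generators, and composition is substitution. The last three choices give the \emph{Dedekind}, \emph{Kleene} and \emph{De Morgan} cubes. In every case the sets of morphisms are finite with decidable equality, $\Box^m\times\Box^n=\Box^{m+n}$, and the morphisms $\Box^0\to\Box^n$ are the elements of $\{0,1\}^n$.

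A \emph{cubical set} $X$ is a presheaf on $\Box$. We identify an $n$-cube $x\in X_n$ with a map $\Box^n\to X$, and write $xw$ for its restriction along $w\colon\Box^m\to\Box^n$. A \emph{vertex} is a $0$-cube. A \emph{sieve} on $\Box^n$ is a cubical subset $\varphi\subset\Box^n$, and $w^*\varphi$ denotes its preimage under $w$. A sieve is \emph{proper} if it does not contain the identity, and \emph{decidable} if every morphism into $\Box^n$ either belongs to it or does not. Every cube has a vertex, so a cubical set without vertices is empty. In particular, a proper sieve on $\Box^0$ is empty. For $r,r'\colon\Box^n\to\Box^k$, put
\[
[r=r']=\{w\mid rw=r'w\}\subset\Box^n.
\]

\begin{definition}
A \emph{cofibration classifier} $\Phi$ consists of sets $\Phi_n$ of decidable sieves on $\Box^n$ which are closed under preimages and finite unions, including the empty union, and such that $\Phi_1$ contains the two endpoints. A monomorphism $A\subset X$ is a \emph{cofibration} if its preimage under every cube of $X$ belongs to $\Phi$. We call $\Phi$ \emph{equational} if each of its members is a union of sieves of the form $[r=r']$.
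\end{definition}

\begin{example}
The face lattice consists of the unions of faces of any codimension. It is equational, because a face is defined by setting some coordinates equal to $0$ or $1$. The largest cofibration classifier consists of all decidable sieves.
\end{example}

From now on, $\Phi$ is a fixed cofibration classifier.

\subsection{Fibrations and propositions}

An \emph{$n$-path} in a cubical set $\Gamma$ is a triple $(\gamma,r,r')$ with $\gamma\in\Gamma_{n+k}$ and $r,r'\colon\Box^n\to\Box^k$ for some $k\ge1$. It leads from the $n$-cube $\gamma_r=\gamma\circ(1,r)$ to the $n$-cube $\gamma_{r'}$. Its restriction along $w\colon\Box^m\to\Box^n$ is $(\gamma\circ(w\times1),rw,r'w)$. There are three conventions as to which paths are \emph{admissible}, and we fix any one of them.
\begin{itemize}
\item (endpoint \cite{CCHM,OP}) $k=1$, and $(r,r')$ is $(0,1)$ or $(1,0)$.
\item (cartesian \cite{ABCHFL,CS1}) $k=1$, and $r,r'$ are arbitrary.
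\item (equivariant \cite{ACCRS}) $k,r,r'$ are arbitrary.
\end{itemize}
We require $[r=r']\in\Phi_n$ for admissible paths, which is automatic in the first case. An operation is \emph{uniform} if it commutes with restriction along every $w$. In the equivariant case, an operation on paths must also be unchanged when the $k$ coordinates are permuted simultaneously in all its arguments.

\begin{definition}
Let $P\to\Gamma$ be a cubical map.
\begin{enumerate}
\item A \emph{composition structure} is a uniform operation with the following input: an admissible $n$-path $(\gamma,r,r')$, a sieve $\psi\in\Phi_n$, a partial lift $v\colon\psi\times\Box^k\to P$ of $\gamma$, and a cube $z\in P_n$ over $\gamma_r$ that agrees with $v_r$ on $\psi$. Its output is a cube over $\gamma_{r'}$ that agrees with $v_{r'}$ on $\psi$ and with $z$ on $[r=r']$. A \emph{fibration} is a map that admits a composition structure.
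\item A \emph{transport} is a uniform operation that assigns to an admissible $n$-path $(\gamma,r,r')$ and a cube $z\in P_n$ over $\gamma_r$ a cube $\tr(\gamma,r,r',z)$ over $\gamma_{r'}$.
\item An \emph{extension operator} is a uniform operation that assigns to a cube $z\in P_n$ over $\gamma\in\Gamma_n$, a sieve $\psi\in\Phi_n$ and a partial lift $v\colon\psi\to P$ of $\gamma$ a cube $\ext(z,\psi,v)$ over $\gamma$ that agrees with $v$ on $\psi$.
\item A \emph{proposition} is a fibration for which the two projections $P\times_\Gamma P\to P$ are joined by a homotopy $(P\times_\Gamma P)\times\Box^1\to P$ over $\Gamma$.
\end{enumerate}
\end{definition}

Taking $\psi=\varnothing$ shows that every fibration has a transport. The next lemma is standard.

\begin{lemma}
\label{proposition criterion}
A cubical map $P\to\Gamma$ with a transport and an extension operator is a fibration. For a fibration $P\to\Gamma$, the following are equivalent:
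\begin{enumerate}
\item[(a)] it is a proposition;
\item[(b)] it has an extension operator;
\item[(c)] the first projection $P\times_\Gamma P\to P$ has the right lifting property against all cofibrations.
\end{enumerate}
\end{lemma}

\begin{proof}
Given the input of a composition structure, the map $v_{r'}$ on $\psi$ and the map $z$ on $[r=r']$ agree on the intersection, so they glue to a map $v'$. Then
\[
\ext\bigl(\tr(\gamma,r,r',z),\ \psi\cup[r=r'],\ v'\bigr)
\]
is the required output.

Assume (a), and let $z,\psi,v$ be given. The homotopy between the projections yields a map $\psi\times\Box^1\to P$ from $z|_\psi$ to $v$ over a constant path. Composing from $0$ to $1$, starting at $z$, defines $\ext(z,\psi,v)$. Assume (b). A lifting problem in (c) consists of a cofibration $A\subset X$ and maps $f\colon X\to P$, $g\colon A\to P$ such that $f|_A$ and $g$ lie over the same map to $\Gamma$. It is solved by $x\mapsto(f(x),\ext(f(x),x^{-1}A,g\circ x))$. Finally, assume (c), and put $X=P\times_\Gamma P$. The map $X\times\Box^1\to P$, $(z_0,z_1,t)\mapsto z_0$, has the partial lift $(z_0,z_1,\alpha)\mapsto(z_0,z_\alpha)$ on $X\times\{0,1\}$. The second component of a total lift is the homotopy in (a).
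\end{proof}

\subsection{Cubical models}\label{Cubical models}

By a \emph{cubical model}, we mean one of the interpretations of type theory that are obtained from the data above in \cite{CCHM,OP,ABCHFL,ACCRS,CS1}. These constructions impose further closure conditions on $\Phi$, which our arguments do not use. The CCHM model is given by the De Morgan cubes, the face lattice and the endpoint convention. We rely on the following facts.

\begin{enumerate}
\item[(F1)] Every cubical set $\Gamma$ is a context. A type in this context is a map to $\Gamma$ with a composition structure, and a term is a section. A type is a proposition in the sense of type theory exactly when it is one in the sense above. A Grothendieck universe $U$ gives a universe of types. Its terms in context $\Gamma$ yield, up to isomorphism, exactly the types whose fibre over each cube of $\Gamma$ lies in $U$. We call these types \emph{$U$-small}.
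\item[(F2)] In the CCHM model, $\mathbb{N}$ is the constant cubical set, and every type $B\to\Gamma$ has a truncation $\|B\|$, stable under substitution \cite{CCHM,CHM}. It is a proposition that receives a map from $B$, and it maps over $\Gamma$ to every proposition that receives a map from $B$ over $\Gamma$.
\item[(F3)] The cofibrations and fibrations are those of a model structure \cite{Sa1,CMS,ACCRS,CS1}. Every object is cofibrant, and $X^{\Box^1}$ is a path object for fibrant $X$. The model structure is right proper, since dependent products along fibrations preserve fibrations \cite{GS}.
\end{enumerate}

For $U\in V$, \emph{propositional resizing from $V$ to $U$} is the axiom that the inclusion of the propositions of the smaller universe into those of the larger one is an equivalence \cite[Axiom 3.5.5]{UF}. By (F1), it implies that for every $V$-small proposition $P\to\Gamma$ there are a $U$-small type $Q\to\Gamma$ and maps
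\begin{equation}
\label{resizing}
P\to Q\to P\quad\text{over }\Gamma.
\end{equation}

\subsection{Grids and winding numbers}

We follow the notation of \cite[Section 3]{KT}. For $l\ge0$ and $s\colon\{1,\ldots,l\}\to\{0,1\}$, let $I_s$ be the cubical set with vertices $0,\ldots,l$ in which $i-1$ and $i$ are joined by a copy of $\Box^1$, directed forwards if $s(i)=0$ and backwards if $s(i)=1$. A \emph{$1$-grid} in $X$ is a map $I_s\to X$. Two $1$-grids can be concatenated if the first ends where the second begins. Maps $f,g\colon D\to X$ are \emph{grid homotopic} if they are the ends of a $1$-grid in $X^D$, that is, of a map $D\times I_s\to X$.

For an abelian group $G$, let $\E G$ be the cubical abelian group whose $n$-cubes are the functions $\{0,1\}^n\to G$, restriction being precomposition. Let $\N G$ be its quotient by the constant functions. It has one vertex. The \emph{winding number} of a $1$-cube $[\xi]$ of $\N G$ is $\omega[\xi]=\xi(1)-\xi(0)$. Every $2$-cube $x$ of $\N G$ satisfies
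\begin{equation}
\label{cocycle}
\omega(x(-,1))-\omega(x(-,0))=\omega(x(1,-))-\omega(x(0,-)).
\end{equation}

For a set $M$ and a relation $R\subset M\times M$, let $K(M,R)$ be obtained from the constant cubical set $M$ by attaching, for each $(a,b)\in R$, a copy $e_{ab}$ of $\Box^1$ leading from $a$ to $b$. Let
\[
f\colon K(M,R)\to\N\Z
\]
be the map that sends every $e_{ab}$ to the $1$-cube of winding number $1$.

\begin{lemma}
\label{winding}
\leavevmode
\begin{enumerate}
\item If $y$ is a $1$-cube of $K(M,R)$ with equal endpoints, then $\omega(f(y))=0$ or $R$ contains a pair $(a,a)$.
\item If $(a,b),(b,a)\in R$ and $g$ is grid homotopic to $f$, then $\omega(g(e_{ab}))+\omega(g(e_{ba}))=2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The cube $y$ is constant or has the form $e_{ab}r$ with $r\colon\Box^1\to\Box^1$. In the second case, $\omega(f(y))=r(1)-r(0)$. If this is nonzero, then the endpoints of $y$ are $a$ and $b$, so $a=b$.

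(2) Let $H\colon K(M,R)\times\Box^1\to\N\Z$ be a map. Apply \eqref{cocycle} to $H\circ(e_{ab}\times1)$ and to $H\circ(e_{ba}\times1)$. The right-hand sides cancel when the two equations are added. Hence the sum in question is constant along a grid, and for $f$ it equals $2$.
\end{proof}

\section{Propositions from grids}\label{Propositions from grids}

In this section, we supply the two operations of Lemma \ref{proposition criterion} one at a time. The functor $\cG$ adds a transport, and the functor $\cP$ adds an extension operator. We then show how to undo $\cP$ over a thick cubical set.

\subsection{The functor \texorpdfstring{$\cG$}{G}}

\begin{definition}
For a cubical map $\pi\colon A\to\Gamma$, put
\[
\cG A=\coprod_s A\times_\Gamma\Gamma^{I_s}.
\]
An $n$-cube of $\cG A$ is thus a triple $(s,a,c)$, where $a\in A_n$ and $c\colon\Box^n\times I_s\to\Gamma$ begins at $\pi(a)$. The projection $\cG A\to\Gamma$ takes the final end of $c$.
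\end{definition}

The grids of length zero give an inclusion $A\to\cG A$ over $\Gamma$.

\begin{lemma}
\label{G transport}
For the Dedekind, Kleene and De Morgan cubes, $\cG A\to\Gamma$ has a transport.
\end{lemma}

\begin{proof}
Let $(\gamma,r,r')$ be an admissible $n$-path. Consider the two maps $\Box^n\times\Box^1\to\Gamma$ given by
\[
(x,t)\mapsto\gamma(x,t\wedge r(x))\quad\text{and}\quad(x,t)\mapsto\gamma(x,t\wedge r'(x)),
\]
where $t\wedge-$ acts on each coordinate. They agree for $t=0$, so they form a grid of length two from $\gamma_r$ to $\gamma_{r'}$. This grid depends uniformly on the path. We define the transport by appending it to $c$.
\end{proof}

\subsection{The functor \texorpdfstring{$\cP$}{P}}

A cube of $\cP B$ will be a choice of lifts to $B$ that need not be natural, together with sieves that record where naturality is allowed to fail.

\begin{definition}
Let $B\to\Gamma$ be a cubical map. An $n$-cube $z$ of $\cP B$ consists of a cube $\gamma\in\Gamma_n$ and, for every $u\colon\Box^m\to\Box^n$, a pair
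\[
z\langle u\rangle=(b_u,\varphi_u),
\]
where $b_u\in B_m$ lies over $\gamma u$ and $\varphi_u\in\Phi_m$ is proper. For every morphism $w$ into $\Box^m$, we require
\begin{equation}
\label{P condition}
z\langle uw\rangle=(b_uw,w^*\varphi_u)\quad\text{if }w\notin\varphi_u.
\end{equation}
The restriction $zu$ consists of $\gamma u$ and the pairs $(zu)\langle w\rangle=z\langle uw\rangle$. The projection $\cP B\to\Gamma$ sends $z$ to $\gamma$.
\end{definition}

Both $\cG$ and $\cP$ are functors on cubical sets over $\Gamma$. The formula $b\mapsto(bu,\varnothing)_u$ defines a map $B\to\cP B$ over $\Gamma$. In the other direction, write $z\langle1\rangle=(\beta(z),\varphi(z))$. Then $\beta(z)$ lies over the same cube as $z$, and \eqref{P condition} gives
\begin{equation}
\label{beta}
\beta(zw)=\beta(z)w\quad\text{and}\quad\varphi(zw)=w^*\varphi(z)\quad\text{if }w\notin\varphi(z).
\end{equation}
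In general, $\beta$ is not a cubical map.

\begin{proposition}
\label{P proposition}
If $B\to\Gamma$ has a transport, then $\cP B\to\Gamma$ is a proposition.
\end{proposition}

\begin{proof}
By Lemma \ref{proposition criterion}, we need a transport and an extension operator. Let $z\langle u\rangle=(b_u,\varphi_u)$. We define the transport by
\[
\tr(\gamma,r,r',z)\langle u\rangle=\bigl(\tr(\gamma\circ(u\times1),ru,r'u,b_u),\ \varphi_u\bigr).
\]
This satisfies \eqref{P condition} and is uniform, because the transport of $B$ is uniform.

Now let $z$ lie over $\gamma\in\Gamma_n$, let $\psi\in\Phi_n$, and let $v\colon\psi\to\cP B$ be a partial lift of $\gamma$. Since $\psi$ is decidable, we may put
\[
z'\langle u\rangle=
\begin{cases}
v(u)\langle1\rangle&(u\in\psi)\\
(b_u,\ \varphi_u\cup u^*\psi)&(u\notin\psi).
\end{cases}
\]
If $u\in\psi$, then $z'\langle uw\rangle=v(uw)\langle1\rangle=v(u)\langle w\rangle$ for all $w$. Hence \eqref{P condition} holds at $u$ because it holds for $v(u)$, and moreover $z'u=v(u)$. If $u\notin\psi$, then $\varphi_u\cup u^*\psi$ is proper. For $w$ outside this sieve, we have $uw\notin\psi$ and $w\notin\varphi_u$, so that
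\[
z'\langle uw\rangle=(b_uw,\ w^*\varphi_u\cup w^*u^*\psi)=(b_uw,\ w^*(\varphi_u\cup u^*\psi)).
\]
Thus $z'$ is a cube of $\cP B$ over $\gamma$ that extends $v$. The pair $z'\langle u\rangle$ depends only on the restriction of $(z,\psi,v)$ along $u$. Therefore $\ext(z,\psi,v)=z'$ is uniform.
\end{proof}

For the face lattice, $\cP B$ is the least proposition that receives a map from a fibration $B$.

\begin{lemma}
\label{P truncation}
Let $\Phi$ be the face lattice, let $P\to\Gamma$ be a proposition, and let $j\colon B\to P$ be a map over $\Gamma$. Then there is a map $\cP B\to P$ over $\Gamma$.
\end{lemma}

\begin{proof}
Put $Z^0=\varnothing$, and let $Z^{d+1}$ consist of the cubes $z$ of $\cP B$ such that $zw\in Z^d$ for all $w\in\varphi(z)$. Suppose that $Z^d$ is a cubical subset. Then $Z^d\subset Z^{d+1}$. Let $z\in Z^{d+1}$, and let $u$ be a morphism into its domain. If $u\in\varphi(z)$, then $zu\in Z^d$. If $u\notin\varphi(z)$, then $\varphi(zu)=u^*\varphi(z)$ by \eqref{beta}, and so $zu\in Z^{d+1}$. By induction, the $Z^d$ form an increasing sequence of cubical subsets.

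Every $n$-cube $z$ lies in $Z^{n+1}$. For $n=0$, this holds because $\varphi(z)$ is empty. For $n>0$, the sieve $\varphi(z)$ is a union of proper faces. Hence, for $w\in\varphi(z)$, the cube $zw$ is a restriction of an $(n-1)$-cube, and it lies in $Z^n$ by induction.

Take an extension operator for $P$. Starting with the empty map $F_0$, define $F_d\colon Z^d\to P$ by
\[
F_{d+1}(z)=\ext\bigl(j(\beta(z)),\ \varphi(z),\ w\mapsto F_d(zw)\bigr).
\]
Assume that $F_d$ is cubical and, if $d\ge1$, extends $F_{d-1}$. Then the formula makes sense, and it shows that $F_{d+1}$ extends $F_d$. For $u\in\varphi(z)$, we have $F_{d+1}(z)u=F_d(zu)=F_{d+1}(zu)$. For $u\notin\varphi(z)$, the equality $F_{d+1}(z)u=F_{d+1}(zu)$ follows from \eqref{beta} and uniformity. So $F_{d+1}$ is cubical, and the union of the $F_d$ is the desired map.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main 3}]
Let $B_i\to\Gamma$, $i\in\mathbb{N}$, be a sequence of types. By (F2), their dependent product is the fibre product $\prod_iB_i$ over $\Gamma$. By LPO, one can decide whether a given face belongs to some member of a sequence of sieves in the face lattice. As a cube has finitely many faces, the face lattice is closed under countable unions. A union of proper sieves is proper. Hence there is a cubical map
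\[
\prod_i\cP B_i\to\cP\Bigl(\prod_iB_i\Bigr),\quad\bigl((b_u^i,\varphi_u^i)_u\bigr)_i\mapsto\Bigl((b_u^i)_i,\ \bigcup_i\varphi_u^i\Bigr)_u.
\]
Indeed, a morphism outside the union lies outside every $\varphi_u^i$, so \eqref{P condition} is preserved. Proposition \ref{P proposition} and (F2), applied over $\Gamma\times\mathbb{N}$, give maps $\|B_i\|\to\cP B_i$ for all $i$ at once. Together with Lemma \ref{P truncation}, we obtain a composite
\[
\prod_i\|B_i\|\to\prod_i\cP B_i\to\cP\Bigl(\prod_iB_i\Bigr)\to\Bigl\|\prod_iB_i\Bigr\|
\]
over $\Gamma$. Since $\Gamma$ is arbitrary, it may be the context of all sequences of types in a universe, which gives the axiom as a closed term.
\end{proof}

\subsection{Thick cubical sets}

\begin{definition}
A \emph{stratification} of a cubical set $D$ assigns to every $x\in D_n$ a proper sieve $\varphi_x\in\Phi_n$ such that $\varphi_{xw}=w^*\varphi_x$ whenever $w\notin\varphi_x$. We call $D$ \emph{thick} if, in every stratification, all the sieves $\varphi_x$ are empty.
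\end{definition}

\begin{example}
\label{point thick}
In any stratification, the sieve of a vertex is empty. If $\varphi_x$ is empty, then so is $\varphi_{xw}$ for every $w$. In particular, $\Box^0$ is thick.
\end{example}

\begin{lemma}
\label{read back}
Let $D$ be thick. For every cubical map $g\colon D\to\cP B$, the function $\beta\circ g$ is a cubical map $D\to B$, and it lies over the same map to $\Gamma$ as $g$.
\end{lemma}

\begin{proof}
By \eqref{beta}, $x\mapsto\varphi(g(x))$ is a stratification of $D$. Its sieves are therefore empty, and the first equation in \eqref{beta} holds for every $z=g(x)$ and every $w$.
\end{proof}

\begin{proposition}
\label{lifting}
Let $\pi\colon A\to\Gamma$ and $d\colon D\to\Gamma$ be cubical maps, where $D$ is thick and connected. If $g\colon D\to\cP\cG A$ is a lift of $d$, then there is a cubical map $h\colon D\to A$ such that $\pi\circ h$ is grid homotopic to $d$, and $h(x)$ depends only on $g(x)$.
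\end{proposition}

\begin{proof}
By Lemma \ref{read back}, $\beta\circ g\colon D\to\cG A$ is a cubical map over $\Gamma$. Since $D$ is connected, it takes values in a single summand $A\times_\Gamma\Gamma^{I_s}$. Its first component is $h$, and its second component is a grid from $\pi\circ h$ to $d$.
\end{proof}

\section{Equational cofibrations}\label{Equational cofibrations}

In this section, $\Box$ is the Dedekind, Kleene or De Morgan cube category, $\Phi$ is equational, and we work in ZFC. We construct a functor $\cT$ that makes every cubical set thick without losing track of grid homotopies, and we apply it to complete graphs.

\subsection{The functor \texorpdfstring{$\cT$}{T}}

The interval $[0,1]$, with the operations $\max$, $\min$ and $t\mapsto1-t$, is a Kleene algebra. Hence every morphism $u\colon\Box^m\to\Box^n$ induces a continuous map $|u|\colon[0,1]^m\to[0,1]^n$, compatibly with composition. Put
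\[
C=[0,1]^5-\{x\mid0<x_1<\cdots<x_5<1\},
\]
and let $\sigma\subset\Box^5$ be the sieve of all $u$ for which the image of $|u|$ lies in $C$. The set $C$ contains the boundary and every point with two equal coordinates. So $\sigma$ contains all proper faces. It also contains every $u\colon\Box^1\to\Box^5$, because the five coordinates of $|u|(t)$ lie in $\{0,t,1-t,1\}$. The next lemma shows that an equational cofibration cannot separate $\sigma$ from the whole cube.

\begin{lemma}
\label{dense}
There is a morphism $q\colon\Box^{15}\to\Box^5$ in $\sigma$ such that, for every $n\ge0$, the morphism $1\times q\colon\Box^{n+15}\to\Box^{n+5}$ is surjective on vertices and belongs to no proper sieve in $\Phi_{n+5}$.
\end{lemma}

\begin{proof}
Let $e$ range over the ten pairs $(i,j)$ with $1\le i<j\le5$, and let $d_e\colon\Box^5\to\Box^5$ replace $x_j$ by $x_i$. For $x=(x_1,\ldots,x_5)$ and $t=(t_e)_e$, define
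\[
q(x,t)=\tau\vee\bigvee_e\bigl(t_e\wedge d_e(x)\bigr),\qquad\tau=\bigvee_{e\ne e'}(t_e\wedge t_{e'}),
\]
where $t_e\wedge-$ and $\tau\vee-$ act on each coordinate.

Take a point $(x,t)\in[0,1]^{15}$, and choose $e=(i,j)$ with $t_e$ maximal. Then $t_{e'}\le\tau$ for all $e'\ne e$, and so $|q|(x,t)=\tau\vee(t_e\wedge d_e(x))$. The $i$-th and $j$-th coordinates of this point are equal. Hence $q\in\sigma$.

Let $L$ be an algebra in our variety with at most four elements. Every $x\in L^5$ has two equal coordinates, so $d_e(x)=x$ for some $e$. Setting $t_e=1$ and $t_{e'}=0$ for $e'\ne e$, we get $q(x,t)=x$. Thus $1\times q$ induces a surjection $L^{n+15}\to L^{n+5}$. The case $L=\{0,1\}$ is surjectivity on vertices.

The varieties of bounded distributive lattices, Kleene algebras and De Morgan algebras are generated by single algebras with two, three and four elements respectively \cite{Ka}. For this generator $L$, a morphism of $\Box$ is determined by the map it induces on powers of $L$. So if $1\times q$ belongs to $[r=r']$, then $r=r'$, and $[r=r']$ contains the identity. The last assertion follows because $\Phi$ is equational.
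\end{proof}

\begin{definition}
For a cubical set $Y$, put
\[
\cT Y=(Y\times\Box^5)/(Y\times\sigma).
\]
Its $n$-cubes are a base cube $*$ and the pairs $(y,u)$ with $y\in Y_n$ and $u\colon\Box^n\to\Box^5$ outside $\sigma$. For $y\in Y_n$, let $\hat y$ be the $(n+5)$-cube
\[
\Box^n\times\Box^5\xrightarrow{y\times1}Y\times\Box^5\to\cT Y.
\]
\end{definition}

The only cube of $\cT Y$ in dimensions $0$ and $1$ is $*$. Hence $\cT Y$ is connected, and every map $\cT Y\to\cT Z$ preserves $*$.

\begin{proposition}
\label{T thick}
For every cubical set $Y$, the cubical set $\cT Y$ is thick.
\end{proposition}

\begin{proof}
Consider a stratification. By Example \ref{point thick}, $\varphi_*$ is empty in every dimension. Let $y\in Y_n$. We have $\hat y\circ(1\times q)=*$, and $1\times q\notin\varphi_{\hat y}$ by Lemma \ref{dense}. Therefore
\[
(1\times q)^*\varphi_{\hat y}=\varphi_*=\varnothing.
\]
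Since $1\times q$ is surjective on vertices, $\varphi_{\hat y}$ has no vertex, and so it is empty. Every cube $(y,u)$ is the restriction of $\hat y$ along $(1,u)$, so its sieve is empty too.
\end{proof}

We next descend from $\cT Y$ to $Y$. Call a map $g\colon\cT Y\to\cT Z$ \emph{regular} if $g(\hat y)\ne*$ for every vertex $y$ of $Y$. Then the same holds for every $y\in Y_n$, because $\hat y\circ(w\times1)=\widehat{yw}$ and we can take $w$ to be a vertex. So we may write $g(\hat y)=(z_y,u_y)$ with $z_y\in Z_{n+5}$, and the same identity gives $z_{yw}=z_y\circ(w\times1)$ for all $w$. It follows that
\[
g^\flat\colon Y\to Z,\quad y\mapsto z_y\circ(1,0)
\]
is a cubical map, where $0$ is the origin of $\Box^5$. For cubical maps $i\colon Y'\to Y$ and $j\colon Z\to Z'$, the definition gives
\begin{equation}
\label{flat}
(\cT j\circ g\circ\cT i)^\flat=j\circ g^\flat\circ i\quad\text{and}\quad(\cT j)^\flat=j.
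\end{equation}

\begin{lemma}
\label{descent}
Let $f\colon Y\to Z$, $f'\colon Y'\to Z$ and $h\colon\cT Y\to\cT Y'$ be cubical maps such that $\cT f'\circ h$ is grid homotopic to $\cT f$. Then $h$ is regular, and $f'\circ h^\flat$ is grid homotopic to $f$.
\end{lemma}

\begin{proof}
A grid $\cT Y\times I_s\to\cT Z$ from $\cT f'\circ h$ to $\cT f$ is constant on $*\times I_s$, since $*$ is the only $1$-cube of $\cT Z$. So it induces a map $H\colon\cT(Y\times I_s)\to\cT Z$. We show that $H$ is regular.

The space $[0,1]^5/C$ is the one-point compactification of an open simplex, hence a $5$-sphere. If all proper faces of $u\colon\Box^5\to\Box^5$ lie in $\sigma$, then $|u|$ induces a map of spheres
\[
[0,1]^5/\partial[0,1]^5\to[0,1]^5/C.
\]
Denote its degree by $\deg u$, with orientations such that $\deg1=1$. If $u\in\sigma$, then $\deg u=0$.

Let $x$ be a vertex of $Y\times I_s$. The proper faces of $\hat x$ are $*$, and so are those of $H(\hat x)$. Put $\delta(x)=\deg u$ if $H(\hat x)=(z,u)$, and $\delta(x)=0$ if $H(\hat x)=*$. Let $y$ be a $1$-cube of $Y\times I_s$ with endpoints $x_0$ and $x_1$. If $H(\hat y)=*$, then $\delta(x_0)=\delta(x_1)=0$. If $H(\hat y)=(z,u)$, then $|u|$ maps $[0,1]\times\partial[0,1]^5$ into $C$. Hence
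\[
\delta(x_0)=\deg u(0,-)=\deg u(1,-)=\delta(x_1).
\]
At the final end of $I_s$, the map $H$ is $\cT f$, and there $\delta=1$. Every vertex of $Y\times I_s$ is joined to this end by a $1$-grid. Thus $\delta=1$ everywhere, and $H$ is regular.

Restricting to the initial end, we see that $\cT f'\circ h$ is regular, and hence so is $h$. By \eqref{flat}, $H^\flat\colon Y\times I_s\to Z$ is a grid from $f'\circ h^\flat$ to $f$.
\end{proof}

\subsection{A proper class of propositions}

For a cardinal $\kappa$, let $K_\kappa=K(\kappa,R)$, where $R=\{(a,b)\mid a\ne b\}$, and write $f_\kappa\colon K_\kappa\to\N\Z$ for the map of Lemma \ref{winding}. We regard $\cT K_\kappa$ as a cubical set over
\[
\Gamma=\cT\N\Z
\]
by means of $\cT f_\kappa$, and put
\[
P_\kappa=\cP\cG\cT K_\kappa.
\]

\begin{proof}[Proof of Theorem \ref{main 1}]
The cubical set $\Gamma$ is countable, and $P_\kappa\to\Gamma$ is a proposition by Lemma \ref{G transport} and Proposition \ref{P proposition}. If $\kappa\le\lambda$, then the inclusion $K_\kappa\subset K_\lambda$ induces a map $P_\kappa\to P_\lambda$ over $\Gamma$.

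For the remaining assertions, suppose that we have maps $i\colon P_\kappa\to Q$ and $j\colon Q\to P_\lambda$ over $\Gamma$. We show that $\kappa$ injects into both $\lambda$ and $Q_5$. Let $\eta\colon\cT K_\kappa\to P_\kappa$ be the canonical map. By Proposition \ref{T thick}, we may apply Proposition \ref{lifting} to $j\circ i\circ\eta$. We obtain a map
\[
h\colon\cT K_\kappa\to\cT K_\lambda
\]
such that $\cT f_\lambda\circ h$ is grid homotopic to $\cT f_\kappa$, and $h(x)$ depends only on $i(\eta(x))$. By Lemma \ref{descent}, the map $h^\flat\colon K_\kappa\to K_\lambda$ is defined, and $f_\lambda\circ h^\flat$ is grid homotopic to $f_\kappa$.

Suppose that $h^\flat(a)=h^\flat(b)$ for distinct $a,b\in\kappa$. Then $h^\flat(e_{ab})$ and $h^\flat(e_{ba})$ have equal endpoints. By Lemma \ref{winding}(1), their images under $f_\lambda$ have winding number $0$. This contradicts Lemma \ref{winding}(2). So $h^\flat$ is injective on vertices, and $\kappa\le\lambda$. Moreover, $h^\flat(a)$ is determined by $h(\hat a)$, hence by $i(\eta(\hat a))$. Therefore $a\mapsto i(\eta(\hat a))$ is an injection $\kappa\to Q_5$.
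\end{proof}

\begin{proof}[Proof of Theorem \ref{main 2}]
(1) Let $\mathcal{C}$ be the $\infty$-category of the model structure in (F3). By right properness, the slice model category over $\Gamma$ presents $\mathcal{C}_{/\Gamma}$; see \cite{Re} and \cite[Section 7.6]{Ci}. Each $P_\kappa$ is cofibrant and fibrant in this slice, and it is subterminal in $\mathcal{C}_{/\Gamma}$ by Lemma \ref{proposition criterion}(c). An equivalence between $P_\kappa$ and $P_\lambda$ is represented by maps over $\Gamma$ in both directions, so it forces $\kappa=\lambda$ by Theorem \ref{main 1}(1). Thus $\Gamma$ has a proper class of subobjects in $\mathcal{C}$. In a presentable $\infty$-category, the subobjects of an object form a set \cite[Section 6.2.1]{Lu}. So $\mathcal{C}$ is not presentable. The other assertions follow, since Grothendieck $\infty$-toposes and the $\infty$-categories of combinatorial model categories are presentable \cite[Sections 6.1 and A.3.7]{Lu}.

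(2) Let $\kappa$ be the cardinality of $U$. Then $P_\kappa$ is $V$-small. If resizing had a closed term, there would be a $U$-small $Q$ as in \eqref{resizing}. Since $\Gamma_5$ is countable, $Q_5$ would be in bijection with an element of $U$, and so would have cardinality less than $\kappa$. This contradicts Theorem \ref{main 1}(2). Hence the closed type that expresses resizing has no vertex. It is then the empty cubical set, and its negation has a closed term.
\end{proof}

\section{Decidable cofibrations}\label{Decidable cofibrations}

In this section, we return to IZF and to an arbitrary cubical model. Thick cubical sets now come from undecided statements in place of the sieve $\sigma$. Fix a statement $\chi$, and let $\theta$ be the statement $\chi\vee\neg\chi$. Then $\neg\neg\theta$ holds, and we must deduce $\theta$ from each hypothesis of Theorem \ref{main 4}.

\begin{lemma}
\label{theta thick}
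Let $D$ be a cubical set such that $\theta$ implies $D\cong\Box^0$. Then $D$ is thick.
\end{lemma}

\begin{proof}
Suppose that a sieve in some stratification of $D$ has an element. By Example \ref{point thick}, $D$ is not isomorphic to $\Box^0$. This gives $\neg\theta$, a contradiction.
\end{proof}

Put
\[
G=\Z/\{m\in\Z\mid m=0\text{ or }\theta\}.
\]
If $\theta$ holds, then $G=0$. Conversely, the equation $1=0$ in $G$ implies $\theta$. By Lemma \ref{theta thick}, $\N G$ is thick.

\subsection{Covers by sets}

\begin{lemma}
\label{NG fibrant}
The cubical set $\N G$ is fibrant.
\end{lemma}

\begin{proof}
Let $r,r'\colon\Box^n\to\Box^k$, $\psi\in\Phi_n$, $v\colon\psi\times\Box^k\to\N G$ and $z\in(\N G)_n$ be an input for composition. Define $\xi\in(\E G)_n$ as follows, using that $\psi$ is decidable. If a vertex $x$ of $\Box^n$ is not in $\psi$, put $\xi(x)=0$. If it is in $\psi$, write $v(x,-)=[\zeta]$ and put $\xi(x)=\zeta(r'x)-\zeta(rx)$, which does not depend on the representative $\zeta$.

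We take $z+[\xi]$ as the output. This operation is uniform, so it is enough to check the two required agreements when $r=r'$ and when $\psi=\Box^n$. In the first case, $\xi=0$. In the second, $z=v_r$ and $[\xi]=v_{r'}-v_r$.
\end{proof}

In a model category, a map is a \emph{homotopy monomorphism} if its homotopy diagonal is a weak equivalence. For a fibration $P\to X$ between fibrant objects, this means that the first projection $P\times_XP\to P$ is a trivial fibration. An object $B$ is \emph{$0$-truncated} if the diagonal from $B$ to the homotopy product of two copies of $B$ is a homotopy monomorphism.

\begin{definition}
\label{enough sets}
A morphism $B\to X$ in the homotopy category is a \emph{cover} if every homotopy monomorphism into $X$ through which it factors is invertible in the homotopy category. A model category \emph{has enough sets} if every object admits a cover by a $0$-truncated object.
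\end{definition}

This property is invariant under Quillen equivalence. Indeed, the right adjoint induces an equivalence of homotopy categories, preserves fibrations and pullbacks, and preserves and reflects weak equivalences between fibrant objects. It therefore preserves and reflects homotopy monomorphisms and $0$-truncated objects. Only finitely many replacements are chosen in each instance, so the argument is constructive.

The \emph{constructive Kan--Quillen model structure} on simplicial sets was established by Henry \cite{He}; see also \cite{GSS}. Its fibrations are the maps that admit a function solving all lifting problems against horn inclusions.Its trivial fibrations are defined in the same way by the inclusions $\partial\Delta^n\subset\Delta^n$. A set, regarded as a constant simplicial set, is cofibrant, fibrant and $0$-truncated.

\begin{lemma}
\label{simplicial}
The constructive Kan--Quillen model structure has enough sets.
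\end{lemma}

\begin{proof}
We show that $X_0\to X$ is a cover for every Kan complex $X$. Suppose that it factors in the homotopy category through a homotopy monomorphism, which we represent by a fibration $P\to X$. Since $X_0$ is cofibrant, homotopy lifting gives an actual lift $X_0\to P$.

Let $v\colon\partial\Delta^n\to P$ be a partial lift of $x\colon\Delta^n\to X$. The inclusion of the first vertex in $\Delta^n$ is a finite composite of pushouts of horn inclusions. So the given lift of that vertex extends to a lift $y\colon\Delta^n\to P$ of $x$. As $P\times_XP\to P$ is a trivial fibration, the map $(y|_{\partial\Delta^n},v)$ extends to a lift of $y$. Its second component extends $v$ over $x$. Each step is given by a function of $(v,x)$, and hence $P\to X$ is a trivial fibration.
\end{proof}

\begin{proposition}
\label{sets theta}
If a cubical model structure has enough sets, then $\theta$ holds.
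\end{proposition}

\begin{proof}
By Lemma \ref{NG fibrant}, we can represent a cover of $\N G$ by a fibration $\pi\colon B\to\N G$ with $B$ fibrant and $0$-truncated. The map $\pi$ factors through $\cP B\to\N G$, which is a fibration and a homotopy monomorphism by Proposition \ref{P proposition} and Lemma \ref{proposition criterion}. Hence $\cP B\to\N G$ is a trivial fibration, and it has a section. Since $\N G$ is thick, Lemma \ref{read back} gives a section $j$ of $\pi$.

Let $\ell$ be the $1$-cube of $\N G$ with winding number $1$. Since $B$ is $0$-truncated, the fibration $B^{\Box^1}\to B\times B$ is a proposition by Lemma \ref{proposition criterion}. The loop $j(\ell)$ lies in the same fibre as a constant loop. So there is a $2$-cube of $B$ with one side $j(\ell)$ and three constant sides. Applying $\pi$ and \eqref{cocycle}, we find that $1=0$ in $G$.
\end{proof}

\subsection{Resizing}

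We adapt the proof of Theorem \ref{main 1}. A diagonal argument replaces the comparison of cardinals. In place of the grids in $\cG$, we keep only their winding numbers, so that no connections are needed.

\begin{proposition}
\label{resizing theta}
If a cubical model satisfies propositional resizing from $V$ to $U$, then $\theta$ holds.
\end{proposition}

\begin{proof}
Consider the relation
\[
R=\{(a,b)\in U\times U\mid\text{there is }c\in a\text{ such that }c\in b\text{ implies }\theta\}.
\]
If $(a,a)\in R$, then $\theta$ holds. Let $D$ be the quotient of $K(U,R)$ in which $n$-cubes $x$ and $x'$ are identified when $x=x'$ or $\theta$ holds. Then $D$ is thick by Lemma \ref{theta thick}, and the composite $K(U,R)\to\N\Z\to\N G$ induces a map $f\colon D\to\N G$. We claim that
\begin{equation}
\label{loops}
\omega(f(y))=0\quad\text{for every $1$-cube $y$ of $D$ with equal endpoints.}
\end{equation}
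Indeed, either $\theta$ holds, or a representative of $y$ has equal endpoints in $K(U,R)$. By Lemma \ref{winding}(1), the latter case gives $\omega(f(y))=0$ or $\theta$. If $\theta$ holds, then $G=0$, so the claim follows.

Regard $B=D\times\E G$ as a cubical set over $\N G$ by $(x,\xi)\mapsto f(x)+[\xi]$. It has the transport
\[
\tr([\zeta],r,r',(x,\xi))=(x,\ \xi+\zeta_{r'}-\zeta_r),
\]
which does not depend on the representative $\zeta$. By Proposition \ref{P proposition}, $\cP B$ is a proposition, and it is $V$-small. By \eqref{resizing}, there are a $U$-small type $Q$ and maps $i\colon\cP B\to Q$ and $j\colon Q\to\cP B$ over $\N G$. Let $g$ be the composite
\[
D\xrightarrow{(1,0)}B\to\cP B\xrightarrow{i}Q.
\]
By Lemma \ref{read back}, $\beta\circ j\circ g$ is a cubical map $(h,\mu)\colon D\to D\times\E G$ satisfying $f\circ h+[\mu]=f$. Evaluating at $e_{ab}$, we get
\[
\omega(f(h(e_{ab})))+\mu(b)-\mu(a)=1\quad\text{for }(a,b)\in R.
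\]
If $g(a)=g(b)$, then $h(a)=h(b)$ and $\mu(a)=\mu(b)$, so the left-hand side is $0$ by \eqref{loops}. Therefore
\begin{equation}
\label{apart}
(a,b)\in R\text{ and }g(a)=g(b)\quad\text{imply}\quad\theta.
\end{equation}

Since $\N G$ has one vertex, we may identify $Q_0$ with an element $W$ of $U$. On vertices, $g$ gives a function $U\to W$. Put
\[
a_0=\{c\in W\mid\text{there is }b\in U\text{ such that }g(b)=c\text{, and }c\in b\text{ implies }\theta\}.
\]
Then $a_0\in U$, and we set $c_0=g(a_0)$. Assume that $c_0\in a_0$, and take a witness $b$. Then $(a_0,b)\in R$ and $g(b)=g(a_0)$, so $\theta$ holds by \eqref{apart}. We have shown that $c_0\in a_0$ implies $\theta$. But then $b=a_0$ is a witness for $c_0\in a_0$, and hence $\theta$ holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main 4}]
Statement (1) implies (2), by Lemma \ref{simplicial} and the invariance noted after Definition \ref{enough sets}. By Propositions \ref{sets theta} and \ref{resizing theta}, each of (2) and (3) implies $\chi\vee\neg\chi$, where $\chi$ was arbitrary.
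\end{proof}

We close with two questions that our arguments leave open. Cavallo and Sattler also ask about a comparison between two cubical models. The invariant used above cannot distinguish them, since Theorem \ref{main 4} applies to both.

\begin{problem}
Decide whether the model structures of \cite{ACCRS} and \cite{CS1} are constructively Quillen equivalent to each other.
\end{problem}

Proposition \ref{lifting} involves only $1$-grids, whereas \cite{KT} treats grids of every dimension.

\begin{problem}
Let $D=\cT Y$ and let $X$ be a cubical set in the CCHM model. Are the homotopy groups of the derived mapping space from $D$ to $X$ the discrete homotopy groups of $X^D$ in the sense of \cite{KT}?
\end{problem}

\end{document}
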